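\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Isolated singularities of self-similar profiles:\\ the critical exponent and the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact range of exponents $q>\frac n{n-2}$ for which all positive solutions of
\[
-\Delta u+\frac12x\cdot\nabla u+\frac1{q-1}u-u^q=0\qquad\text{in }B_1\setminus\{0\}\subset\R^n,\quad n\ge3,
\]
are asymptotically radial at the origin. Xu and Yang classified the singularities for $q<\frac{n+2}{n-2}$. They left the critical exponent open and treated larger exponents under a pointwise bound. For $q=\frac{n+2}{n-2}$ we prove, in every dimension, that a singular solution agrees with a Fowler solution up to a relative error $O(|x|)$. If $n\ge4$, we also obtain a scale-invariant upper bound whose constant depends only on $n$. For $\frac{n+2}{n-2}<q<\frac{n+1}{n-3}$ we classify the singularities without assuming any bound. For every $q\ge\frac{n+1}{n-3}$ asymptotic radial symmetry fails.
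\end{abstract}

\section{Introduction}

This paper concerns the behavior at the origin of nonnegative solutions $u\in C^2(B_1\setminus\{0\})$ of
\begin{equation}\label{main}
-\Delta u+\frac12x\cdot\nabla u+\frac1{q-1}u-u^q=0\qquad\text{in }B_1\setminus\{0\},
\end{equation}
where $B_1\subset\R^n$ is the unit ball and $n\ge3$. Equation \eqref{main} says that $(T-t)^{-1/(q-1)}u(x/\sqrt{T-t})$ is a backward self-similar solution of $v_t=\Delta v+v^q$. For $q>\frac n{n-2}$ we write
\[
a=\frac2{q-1},\qquad \lambda_{n,q}=[a(n-2-a)]^{\frac1{q-1}},\qquad q_S=\frac{n+2}{n-2},\qquad q_*=\frac{n+1}{n-3},
\]
with $q_*=\infty$ if $n=3$. Giga and Kohn \cite{GK} showed that bounded entire profiles are constant when $q\le q_S$. The simplest unbounded profile is $\lambda_{n,q}|x|^{-a}$. We call the singularity \emph{removable} if $u$ extends to a $C^2$ solution in $B_1$.

For the Lane--Emden equation $-\Delta u=u^q$, isolated singularities were described by Lions \cite{Lions}, Aviles \cite{Av}, Gidas and Spruck \cite{GS}, and Caffarelli, Gidas and Spruck \cite{CGS} when $q\le q_S$. Bidaut-V\'eron and V\'eron \cite{BV} treated $q>q_S$ under a pointwise bound. For \eqref{main}, Guedda and Kirane \cite{GuK} dealt with $q<\frac n{n-2}$, and with radial solutions for $\frac n{n-2}<q<q_S$. The work closest to ours is that of Xu and Yang \cite{XY}. Their main theorem states that, for $\frac n{n-2}<q<q_S$, either the singularity is removable or
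\begin{equation}\label{limit}
\lim_{x\to0}|x|^au(x)=\lambda_{n,q}.
\end{equation}
They also settled $q=\frac n{n-2}$. For $q>q_S$ they proved that $r^au(r\,\cdot)$ converges on the sphere, provided that
\begin{equation}\label{bound}
\limsup_{x\to0}|x|^au(x)<\infty .
\end{equation}
The case $q=q_S$, in which the drift obstructs the method of moving planes, is deferred in \cite{XY} to later work, which we have not seen.

We begin with this case. Here $a=\frac{n-2}2$, and a \emph{Fowler solution} is a function $u_F(x)=|x|^{-a}y(\ln|x|)$, where $y$ is a positive periodic, possibly constant, solution of
\begin{equation}\label{fowler}
y''-a^2y+y^q=0 .
\end{equation}

\begin{theorem}\label{T1}
Let $n\ge3$, $q=q_S$, and let $u\in C^2(B_1\setminus\{0\})$ be a nonnegative solution of \eqref{main}. Then either the singularity is removable, or there is a Fowler solution $u_F$ such that
\[
u(x)=u_F(x)\bigl(1+O(|x|)\bigr)\qquad\text{as }x\to0 .
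\]
If $n\ge4$, then moreover $u(x)\le C(n)|x|^{-\frac{n-2}2}$ for $0<|x|\le\frac12$, with $C(n)$ independent of $u$.
\end{theorem}

The error term is optimal, and nonconstant $y$ do occur; see Remark \ref{R}. The last assertion is false for the critical Lane--Emden equation, whose solutions can concentrate at any point. We do not decide whether it holds for \eqref{main} when $n=3$.

Lower order perturbations of the critical equation are not always harmless. For the Yamabe equation on a general background, Han, Jiang, Wang, Xiong and Zhang \cite{HJWXZ} prove Fowler asymptotics for $n\le29$ and report counterexamples for $n\ge30$. For $-\Delta v=Kv^{q_S}$, see \cite{CL2,Lin,TZ} for results under conditions on $K$. We use moving spheres as in Li and Zhang \cite{LZ}, with auxiliary functions in the spirit of Chen and Lin \cite{CL1}; nonradial auxiliary functions appear in \cite{HXZ}. Our spheres are not concentric with the bubble that has to be excluded. For such spheres the drift produces a first order term of favorable sign, which dominates all errors in every dimension.

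Our second result removes hypothesis \eqref{bound} for $q<q_*$. It also shows that an integral form of \eqref{bound} holds for every supercritical exponent.

\begin{theorem}\label{T2}
Let $n\ge3$, $q>q_S$, and let $u\in C^2(B_1\setminus\{0\})$ be a nonnegative solution of \eqref{main}. Then there is $C=C(n,q,u)$ such that
\begin{equation}\label{morrey}
\int_{B_r}\bigl(|\nabla u|^2+u^{q+1}\bigr)dx\le Cr^{\,n-2-2a}\qquad\text{for }0<r\le\tfrac12 .
\end{equation}
If $q<q_*$, then either the singularity is removable or \eqref{limit} holds.
\end{theorem}

The main point is a lower bound for the monotone energy used in \cite{XY}. We derive it from a comparison between the intervals that superlevel sets cut on parallel lines. This comparison, and the averaging over directions that goes with it, were introduced in \cite{OAI} to prove the Lane--Emden conjecture. They are related to Brock's continuous Steiner symmetrization \cite{Br}. We prove the version that we need. The step from \eqref{morrey} to \eqref{bound} follows the idea of Pacard's regularity theorem \cite{Pa}.

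The exponent $q_*$ cannot be improved.

\begin{theorem}\label{T3}
Let $n\ge4$ and $q\ge q_*$. Then there are infinitely many nonconstant positive functions $\omega\in C^\infty(\Sp^{n-1})$ for which $|x|^{-a}\omega(x/|x|)$ solves \eqref{main}.
\end{theorem}

This is classical for $q=q_*$. It is due to Dancer, Guo and Wei \cite{DGW} when $q$ lies between $q_*$ and the Joseph--Lundgren exponent of dimension $n-1$. We reach all exponents by applying their idea, shooting near a singular solution, with a symmetry group that depends on $q$.

Call $u$ \emph{asymptotically radial} if $\max_{|x|=r}u/\min_{|x|=r}u\to1$ as $r\to0$. The three theorems and \cite[Theorem 1.1]{XY} give the following answer.

\begin{corollary}
Let $n\ge3$ and $q>\frac n{n-2}$. All positive solutions of \eqref{main} are asymptotically radial if and only if $q<q_*$.
\end{corollary}

Section \ref{S2} collects the energy identities and the results that we quote. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. A nontrivial nonnegative solution is positive and smooth in $B_1\setminus\{0\}$, so only such solutions are considered below.

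\section{Monotonicity formula and known results}\label{S2}

Let $\Sp=\Sp^{n-1}$, $t=\ln|x|$, $\theta=x/|x|$ and $w(t,\theta)=|x|^au(x)$. Then
\begin{equation}\label{cyl}
w_{tt}+\beta(t)w_t+\Delta_\theta w-k_0w+w^q=0,
\end{equation}
where
\[
m=n-2-2a,\qquad k_0=a(n-2-a)>0,\qquad \beta(t)=m-\tfrac12e^{2t}.
\]
Note that $m=0$ means $q=q_S$, and $0<m<1$ means $q_S<q<q_*$. We write $\nabla w=(w_t,\nabla_\theta w)$, denote by $\bar w(t)$ the mean of $w$ over $\Sp$, and use $\iint$ for integrals in $d\theta\,dt$. As in \cite{XY}, set
\begin{equation}\label{energy}
E(t)=E(t;w)=\int_\Sp\Bigl(\frac12|\nabla_\theta w|^2-\frac12w_t^2+\frac{k_0}2w^2-\frac{w^{q+1}}{q+1}\Bigr)d\theta .
\end{equation}

\begin{lemma}
We have
\begin{equation}\label{mono}
E'(t)=\beta(t)\int_\Sp w_t^2\,d\theta .
\end{equation}
For $\chi\in C^1_c(-\infty,0)$ put $J_\chi=\iint(\beta\chi-\chi')ww_t$. Then
\begin{align}
\iint\chi\bigl(|\nabla w|^2+k_0w^2\bigr)&=\iint\chi w^{q+1}+J_\chi,\label{id1}\\
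\frac{q-1}{2(q+1)}\iint\chi w^{q+1}&=\int\chi E\,dt+\iint\chi w_t^2-\frac12J_\chi .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Multiplying \eqref{cyl} by $w_t$ and by $\chi w$ gives \eqref{mono} and \eqref{id1}. Substituting \eqref{id1} into $\int\chi E\,dt$ gives \eqref{id2}.
\end{proof}

Besides standard elliptic theory, we use the following three results.

\begin{itemize}
\item[(A)] \cite[Lemma 2.2]{XY}. If $q>\frac n{n-2}$ and a nonnegative solution of \eqref{main} satisfies $|x|^au(x)\to0$ as $x\to0$, then the singularity is removable.
\item[(B)] \cite[Section 8]{CGS}. If $q=q_S$, every positive $C^2$ solution of $-\Delta U=U^q$ in $\R^n\setminus\{0\}$ is a Fowler solution or a bubble $c_n\mu^a(\mu^2+|x-\xi|^2)^{-a}$, where $c_n=(n(n-2))^{a/2}$.
\item[(C)] \cite[Theorem 6.1]{BV}. If $1<q<q_*$ and $0<(q-1)k\le n-1$, every positive solution of $-\Delta_\theta\omega+k\omega=\omega^q$ on $\Sp$ is constant.
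\end{itemize}

We also recall the usual selection of blow-up points.

\begin{itemize}
\item[(D)] Let $v_j>0$ be continuous on $\overline{B_{|x_j|/2}(x_j)}$, with $|x_j|^av_j(x_j)\to\infty$. Let $\xi_j$ maximize $(\frac12|x_j|-|x-x_j|)^av_j(x)$ on this ball, and put $\mu_j=v_j(\xi_j)^{-1/a}$. Then $\mu_j/|x_j|\to0$. The functions $\mu_j^av_j(\xi_j+\mu_j\,\cdot)$ equal $1$ at the origin and are at most $2^a$ on balls whose radii tend to infinity.
\end{itemize}

\section{Proof of Theorem \ref{T1}}\label{S3}

In this section $q=q_S$, so $a=\frac{n-2}2$, $m=0$ and $k_0=a^2$. For $\rho>0$ write
\[
z^*=\rho^2z/|z|^2,\qquad V_\rho(z)=(\rho/|z|)^{n-2}V(z^*).
\]
We work with the bubble centered at $e_1$,
\[
U(z)=c_n(|z|^2-2z_1+2)^{-a},\qquad U_\rho(z)=c_n\bigl(2|z|^2/\rho^2-2z_1+\rho^2\bigr)^{-a}.
\]
The second bracket exceeds the first by
\begin{equation}\label{bracket}
\rho^{-2}(|z|^2-\rho^2)(2-\rho^2).
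\end{equation}
Thus, in $\{|z|>\rho\}$, the difference $U-U_\rho$ has the sign of $\sqrt2-\rho$. We first construct the auxiliary functions.

\begin{lemma}\label{aux}
There are $1<\rho_0<\sqrt2<\rho_1<2$, a number $\delta>0$, and functions $h_\rho(z)$, smooth in $(\rho,z)$ for $\rho_0\le\rho\le\rho_1$ and $|z|\ge\rho$, such that $h_\rho=0$ on $|z|=\rho$, $|h_\rho|\le C|z|^{2-n}$, and
\begin{equation}\label{hineq}
\Delta h_\rho+qU_\rho^{q-1}h_\rho+z_1\Bigl(1-\frac{\rho^2}{|z|^2}\Bigr)U_\rho^q\ge\delta|z|^{-n-1}\qquad\text{for }|z|\ge\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B_{\sqrt2}$. Differentiating the equation of $U_\rho$ at $\rho=\sqrt2$ shows that $\varphi=(2-|z|^2)U^{n/(n-2)}$ solves $\Delta\varphi+qU^{q-1}\varphi=0$. Since $\varphi>0$ in $B$ and $\varphi=0$ on $\partial B$, it spans the Dirichlet kernel of this operator in $B$. For $z_1>0$ we have $U(z_1,z')>U(-z_1,z')$, and therefore
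\[
\int_Bz_1\bigl(2|z|^{-2}-1\bigr)U^q\varphi\,dz>0 .
\]
Hence there is $\delta'>0$ for which
\[
Q=\bigl[z_1(2|z|^{-2}-1)-2\delta'|z|^{-1}\bigr]U^q
\]
is orthogonal to $\varphi$ in $B$. Note that $Q\in L^s(B)$ for all $s<n$. By the Fredholm alternative and elliptic regularity, the equation $-\Delta\tilde h-qU^{q-1}\tilde h=Q$ has a bounded solution which vanishes on $\partial B$ and is smooth in $\overline B\setminus\{0\}$.

Let $h$ be the Kelvin transform of $\tilde h$ in $\partial B$. Then $|h|\le C|z|^{2-n}$. Since $U_{\sqrt2}=U$,
\[
\Delta h+qU^{q-1}h+z_1(1-2|z|^{-2})U^q=\delta'|z|U^q\ge2\delta|z|^{-n-1}\qquad\text{for }|z|\ge\sqrt2,
\]
with some $\delta>0$. Each term on the left is $O(|z|^{-n-1})$. Put $h_\rho(z)=h(\sqrt2z/\rho)$. As $\rho\to\sqrt2$, the quotient $U_\rho(z)/U(\sqrt2z/\rho)$ tends to $1$ uniformly. So \eqref{hineq} holds for $\rho$ close to $\sqrt2$.
\end{proof}

\begin{lemma}\label{upper}
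Every positive solution of \eqref{main} satisfies $u(x)\le C|x|^{-a}$ for $0<|x|\le\frac12$. If $n\ge4$, then $C$ depends only on $n$.
\end{lemma}

\begin{proof}
The function $v=e^{-|x|^2/8}u$ solves
\[
-\Delta v=Pv+Kv^q,\qquad P=\frac12-\frac{|x|^2}{16}>0,\qquad K=e^{\kappa|x|^2},\qquad \kappa=\frac1{2(n-2)}.
\]
So $v$ is positive and superharmonic in $B_1\setminus\{0\}$. We define $v(0)=\liminf_{x\to0}v(x)\in(0,\infty]$, which makes $v$ superharmonic in $B_1$.

Suppose that the lemma fails. Then $|x_j|^av_j(x_j)\to\infty$ for some solutions $v_j$ and points $0<|x_j|\le\frac12$. If $n=3$, all the $v_j$ are the same function.

\emph{Step 1: normalization.} By (D) and (B), a subsequence converges after rescaling to a multiple of a bubble. We adjust the scale by a bounded factor, rotate so that the center of the bubble lies on the positive $x_1$-axis, and move the base point by one unit of scale towards the origin. This gives $\mu_j>0$ and $\eta_j=|\eta_j|e_1$, with $|\eta_j|\le\frac34+o(1)$ and $\mu_j/|\eta_j|\to0$, such that
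\[
V(z):=K(\eta_j)^{\frac1{q-1}}\mu_j^av_j(\eta_j+\mu_jz)\longrightarrow U(z)\qquad\text{in }C^2_{\rm loc}(\R^n).
\]
We omit the index $j$ from now on, and $o(1)$ refers to $j\to\infty$. Put $S=1/(8\mu)$ and $\eps=2\kappa\mu|\eta|$. Then
\begin{equation}\label{small}
\eps\to0,\qquad\mu^2=o(\eps).
\end{equation}
The function $V$ is superharmonic near $\overline{B_S}$. Away from the point $-\eta/\mu$, which tends to infinity, it satisfies
\[
-\Delta V=\widehat PV+\widehat KV^q,\qquad0<\widehat P\le\mu^2,\qquad\widehat K(z)=\exp(\eps z_1+\kappa\mu^2|z|^2).
\]
For $n=3$ we also have
\begin{equation}\label{three}
V\ge c\mu^{1/2}\quad\text{in }\overline{B_S},\qquad S^{-1}=o(\mu^{1/2}),
\end{equation}
because the fixed function $v$ has a positive lower bound in $B_{9/10}$.

\emph{Step 2: a family of subsolutions.} For $\rho\in[\rho_0,\rho_1]$ define, on $\Sigma_\rho=\{\rho\le|z|\le S\}$,
\[
\psi_\rho=V_\rho+\eps h_\rho-\tau\chi_\rho,\qquad\chi_\rho=1+\frac\rho{|z|}-2\Bigl(\frac\rho{|z|}\Bigr)^{n-2}.
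\]
Here $\tau=0$ if $n=3$, and $\tau=AS^{2-n}$ if $n\ge4$, with a large constant $A=A(n)\ge c_n$. In both cases $\tau=o(\eps)$, by \eqref{small}. We have $0\le\chi_\rho\le2$ and $-\Delta\chi_\rho=(n-3)\rho|z|^{-3}$. If $n\ge4$, then $\chi_\rho\ge1$ for $|z|\ge4$. Also $V_\rho=(1+o(1))U_\rho$ uniformly, since only the values of $V$ in $\overline{B_2}$ are involved.

We claim that, for large $j$ and all $\rho\in[\rho_0,\rho_1]$,
\begin{equation}\label{sub}
\Delta\psi_\rho+\widehat K(\psi_\rho)_+^q>0\qquad\text{in }\Sigma_\rho .
\end{equation}
The Kelvin transform satisfies $-\Delta V_\rho=(\rho/|z|)^4\widehat P(z^*)V_\rho+\widehat K(z^*)V_\rho^q$. By the convexity of the exponential and $|z|\ge|z^*|$,
\[
\widehat K(z)-\widehat K(z^*)\ge\eps\widehat K(z^*)z_1\bigl(1-\rho^2/|z|^2\bigr).
\]
Since $s\mapsto s_+^q$ is convex, it follows that
\begin{align*}
\Delta\psi_\rho+\widehat K(\psi_\rho)_+^q\ge{}&\eps\Bigl[\Delta h_\rho+q\widehat KV_\rho^{q-1}h_\rho+\widehat K(z^*)z_1\Bigl(1-\frac{\rho^2}{|z|^2}\Bigr)V_\rho^q\Bigr]\\
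&-C\mu^2|z|^{-n-2}+\tau\bigl[(n-3)\rho|z|^{-3}-C|z|^{-4}\bigr].
\end{align*}
In $\Sigma_\rho$ we have $|\widehat K(z)-1|\le C\mu|z|$ and $\widehat K(z^*)=1+o(1)$. So, by \eqref{hineq}, the first bracket is at least $(\delta-o(1))|z|^{-n-1}$. For $n\ge4$ the last bracket is positive outside a fixed ball, hence is at least $-C|z|^{-n-1}$ everywhere. As $\mu^2+\tau=o(\eps)$, we obtain \eqref{sub}.

On $|z|=\rho$ we have $\psi_\rho=V$. On $|z|=S$ we have $V_\rho+\eps h_\rho\le CS^{2-n}$. The choice of $A$ for $n\ge4$, and \eqref{three} for $n=3$, therefore give
\begin{equation}\label{outer}
\psi_\rho<V\qquad\text{on }|z|=S .
\end{equation}

\emph{Step 3: $V\ge\psi_{\rho_0}$ in $\Sigma_{\rho_0}$.} At infinity, $|z|^{n-2}U\to c_n$ and $|z|^{n-2}U_{\rho_0}\to c_n(\rho_0^2/2)^a<c_n$. So we may fix $b<c_n$ and $R\ge4$ with
\[
\sup_{|z|\ge R}|z|^{n-2}U_{\rho_0}<b<\min_{|z|=R}|z|^{n-2}U .
\]
For large $j$, this gives $\psi_{\rho_0}\le b|z|^{2-n}-\tau$ when $R\le|z|\le S$. The harmonic function $b|z|^{2-n}-\tau$ lies below $V$ on $|z|=R$. It also does so on $|z|=S$, by $A\ge c_n$ or by \eqref{three}. As $V$ is superharmonic, $V\ge\psi_{\rho_0}$ for $R\le|z|\le S$.

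On $\{\rho_0\le|z|\le R\}$ the function $V-\psi_{\rho_0}$ converges in $C^1$ to $U-U_{\rho_0}$, and it vanishes on $|z|=\rho_0$. By \eqref{bracket}, the limit is positive for $|z|>\rho_0$ and has positive radial derivative on $|z|=\rho_0$. Hence $V\ge\psi_{\rho_0}$ in this region too.

\emph{Step 4: moving the spheres.} Fix a large $j$, and suppose that $d=V-\psi_\rho\ge0$ in $\Sigma_\rho$ for some $\rho\in[\rho_0,\rho_1]$. By \eqref{sub}, $-\Delta d>\widehat K(V^q-(\psi_\rho)_+^q)\ge0$ away from $-\eta/\mu$. So $d$ is superharmonic in the interior of $\Sigma_\rho$, including that point if it lies there. The strong minimum principle, Hopf's lemma and \eqref{outer} show that $d>0$ for $\rho<|z|\le S$ and that $\partial_rd>0$ on $|z|=\rho$. Since $V$ is lower semicontinuous, and smooth near $|z|=\rho$, the inequality $V\ge\psi_{\rho'}$ in $\Sigma_{\rho'}$ persists for $\rho'$ near $\rho$.

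The set of $\rho$ for which the inequality holds is thus open. It is also closed, and it contains $\rho_0$. Hence $V\ge\psi_{\rho_1}$ in $\Sigma_{\rho_1}$. Letting $j\to\infty$, we get $U\ge U_{\rho_1}$ for $|z|\ge\rho_1$. This contradicts \eqref{bracket}.
\end{proof}

Equation \eqref{fowler} has the first integral
\[
H(y,y')=\frac12y'^2-\frac{a^2}2y^2+\frac{y^{q+1}}{q+1},
\]
and its positive periodic solutions are the positive solutions with $H<0$. In the next lemma, evaluating the energy at small local minima of $\bar w$ is a device from \cite{KMPS,CL2}. Here the sign in \eqref{mono} makes it immediately effective.

\begin{lemma}\label{dich}
Either $w\to0$ uniformly as $t\to-\infty$, or there is $H_0<0$ with the following property. For every sequence $t_j\to-\infty$, a subsequence of $w(\cdot+t_j,\cdot)$ converges in $C^\infty_{\rm loc}$ to a positive periodic solution $y(t)$ of \eqref{fowler} with $H(y,y')=H_0$.
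\end{lemma}

\begin{proof}
By Lemma \ref{upper}, $w$ is bounded for $t\le-1$. Its translates are therefore precompact in $C^2_{\rm loc}$ and satisfy a uniform Harnack inequality. By \eqref{mono}, the bounded function $E$ is nonincreasing. Let $E_\infty$ be its limit at $-\infty$. Every limit of translates has constant energy $E_\infty$. By (B), such a limit is zero, or comes from a bubble, or is a positive periodic solution $y$ of \eqref{fowler}. In the first two cases it decays with its gradient as $t\to-\infty$, so its energy is zero. In the third case its energy is $-|\Sp|H(y,y')>0$.

If $E_\infty\ne0$, the second alternative follows with $H_0=-E_\infty/|\Sp|$. The convergence is smooth because the limits are positive.

Now let $E_\infty=0$. Then $E(t)\le0$ for all $t$, and the description of the limits shows that $\liminf_{t\to-\infty}\bar w=0$. Suppose that $\limsup_{t\to-\infty}\bar w>0$. Then $\bar w$ has local minima $t_j\to-\infty$ with $\bar w(t_j)\to0$. By the Harnack inequality, a subsequence of $w(\cdot+t_j,\cdot)/\bar w(t_j)$ converges in $C^1_{\rm loc}$ to a positive solution $\tilde w$ of $\tilde w_{tt}+\Delta_\theta\tilde w=a^2\tilde w$ on $\R\times\Sp$. The function $|x|^{-a}\tilde w$ is positive and harmonic in $\R^n\setminus\{0\}$, so it is a combination of $1$ and $|x|^{2-n}$. The normalization at $t=0$ forces $\tilde w=\cosh(at)$. Consequently
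\[
E(t_j)/\bar w(t_j)^2\to\tfrac12a^2|\Sp|>0,
\]
a contradiction. Thus $\bar w\to0$, and $w\to0$ by the Harnack inequality.
\end{proof}

\begin{lemma}\label{rate}
In the second case of Lemma \ref{dich}, there is a positive periodic solution $y$ of \eqref{fowler} such that $w(t,\theta)=y(t)+O(e^t)$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
We take $t\le T$, where $T$ is decreased as needed. Then $w$ lies between two positive constants and has bounded derivatives.

\emph{Step 1: decay of the nonradial part.} Let $\psi=w-\bar w$ and $X(t)=\|\psi(t,\cdot)\|_{L^2(\Sp)}$. Subtract from \eqref{cyl} its mean and multiply by $\psi$. Poincar\'e's inequality on $\Sp$ and the identity $n-1+a^2=n^2/4$ give, wherever $X>0$,
\[
\mathcal LX:=X''-\tfrac12e^{2t}X'-\Bigl(\frac{n^2}4-q\max_\Sp w^{q-1}\Bigr)X\ge0 .
\]
For $\sigma\in\R$ and a function $y(t)$ with $|y'|<ay$, put
\[
\Theta_\sigma[y]=e^{\sigma t}(ay+y')^{\frac{1+\sigma}2}(ay-y')^{\frac{1-\sigma}2}.
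\]
Let $y$ be a positive solution of \eqref{fowler} with $H=H_0$, so that $|y'|<ay$. The functions $\Theta_{\pm1}[y]=e^{\pm t}(ay\pm y')$ solve $\Theta''=(\frac{n^2}4-qy^{q-1})\Theta$, and their Wronskian has modulus $2n|H_0|$. Since $\Theta_\sigma$ is a product of powers of $\Theta_1$ and $\Theta_{-1}$, logarithmic differentiation yields
\begin{equation}\label{theta}
\Theta_\sigma''-\Bigl(\frac{n^2}4-qy^{q-1}\Bigr)\Theta_\sigma=-(1-\sigma^2)\frac{n^2H_0^2}{(a^2y^2-y'^2)^2}\,\Theta_\sigma .
\end{equation}
By Lemma \ref{dich} and \eqref{theta}, for $t\le T$ the functions $\Theta_{\pm3/4}[\bar w]$ are defined, are comparable to $e^{\pm3t/4}$, and satisfy $\mathcal L\Theta_{\pm3/4}[\bar w]<0$.

Suppose that $\Theta>0$ and $\mathcal L\Theta<0$ on $(-\infty,T]$. For $\eps>0$, the quotient $X/(\Theta+\eps\Theta_{-3/4}[\bar w])$ tends to zero at $-\infty$ and has no positive interior maximum. Letting $\eps\to0$, we get $X\le C\Theta$. Moreover, $\psi$ solves a linear elliptic equation with bounded coefficients and right side $O(X^2)$, because $\overline{w^q}-\bar w^q=O(X^2)$. So an exponential bound for $X$ gives the same bound for $\sup_\Sp|\psi|$. Taking $\Theta=\Theta_{3/4}[\bar w]$, we obtain $|\psi|\le Ce^{3t/4}$.

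\emph{Step 2: the radial part.} Averaging \eqref{cyl} now gives
\[
\bar w''-a^2\bar w+\bar w^q=O(e^{3t/2}).
\]
Let $\mathcal F_s$ be the phase flow of \eqref{fowler} on the compact invariant set $\mathcal K=\{y>0,\ H\le H_0/2\}$. This flow preserves area, and each orbit in $\mathcal K$ is periodic or is the center. Hence $D\mathcal F_s$ grows at most linearly in $|s|$ at each point of $\mathcal K$. So each point has a neighborhood on which $\|D\mathcal F_{\pm s}\|<e^{s/8}$ for some $s\ge1$. A finite covering and the chain rule give $\|D\mathcal F_s\|\le Ce^{|s|/8}$ on $\mathcal K$, for all $s\in\R$.

For $t\le T$ we have $(\bar w,\bar w')\in\mathcal K$. The curve $Y(t)=\mathcal F_{-t}(\bar w(t),\bar w'(t))$ in $\mathcal K$ satisfies $|Y'|\le Ce^{11t/8}$, so it has a limit $Y_\infty$ at $-\infty$. Put $(y,y')(t)=\mathcal F_t(Y_\infty)$. Then $H(y,y')=H_0$, and
\[
|\bar w(t)-y(t)|\le\int_{-\infty}^t\|D\mathcal F_t(Y(s))\|\,|Y'(s)|\,ds\le Ce^{5t/4}.
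\]

\emph{Step 3: the sharp rate.} We now know that $w=y+O(e^{3t/4})$. By \eqref{theta}, the function $\Theta=\Theta_1[y]-\Theta_{3/2}[y]$ satisfies
\[
0<\Theta\le Ce^t,\qquad\mathcal L\Theta\le Ce^{7t/4}-ce^{3t/2}<0\qquad\text{for }t\le T.
\]
The comparison in Step 1 gives $|\psi|\le Ce^t$. Together with Step 2, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The universal bound is part of Lemma \ref{upper}. In the first case of Lemma \ref{dich} the singularity is removable by (A). In the second case we apply Lemma \ref{rate}.
\end{proof}

\begin{remark}\label{R}\rm
(i) Along radial solutions, $0\le\frac d{dt}H=\frac12e^{2t}w_t^2\le e^{2t}(H-\min H)$. So radial data at $t=0$ with $w>0$ and $\min H<H<0$ give a solution of \eqref{main} for which $y$ is not constant.

(ii) The error $O(|x|)$ is attained by a solution in a small punctured ball. Indeed, the linearization of the limit equation at $\lambda_{n,q}$ is $\partial_t^2+\Delta_\theta+n-2$, and it annihilates $e^t\theta_1$. Its indicial roots are $\pm i\sqrt{n-2},\pm1,\pm\sqrt{n+2},\dots$, so it is invertible between H\"older spaces with weight $e^{3t/2}$. Inserting $\lambda_{n,q}+e^t\theta_1$ into \eqref{cyl} leaves an error $O(e^{2t})$. For $T$ very negative, the contraction principle then gives a solution $w=\lambda_{n,q}+e^t\theta_1+O(e^{3t/2})$ on $t\le T$.
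\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $q>q_S$, so $m>0$ and $a<\frac{n-2}2$. Let $\Gamma$ be the fundamental solution of $-\Delta$. The first lemma is a form of the interval comparison in \cite[Section 4]{OAI}.

\begin{lemma}\label{interval}
Let $0\le f\in C^2_c(\R^n)$, $F=\Gamma*f$ and $e\in\Sp$. For $0<s<f(x)$, let $I(x,s)$ be the maximal open segment through $x$, parallel to $e$, on which $f>s$. Let $x_\pm$ be its endpoints. Then
\[
\int_{\R^n}\Bigl(\frac12|\nabla F|^2-(\partial_eF)^2\Bigr)dx\ge\int_{\R^n}\int_0^{f(x)}\Bigl(F(x)-\frac{F(x_+)+F(x_-)}2\Bigr)ds\,dx .
\]
\end{lemma}

\begin{proof}
Let $\mathcal G=\{(x,s):0<s<f(x)\}$ and $c(x,s)=\frac12(x_++x_-)\cdot e$. The function $c$ is bounded, and it is measurable because $x_\pm\cdot e$ are semicontinuous. Integration by parts in $\R^n$ shows that the left side equals $-\int_{\mathcal G}(x\cdot e)\,\partial_eF$. Integration by parts on each segment shows that the right side equals $-\int_{\mathcal G}(x\cdot e-c)\,\partial_eF$. So we must prove that
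\[
\int_{\mathcal G}c\,\partial_eF=\frac12\int_{\mathcal G}\int_{\mathcal G}\bigl(c(x,s)-c(y,s')\bigr)\partial_e\Gamma(x-y)\le0 .
\]
The equality holds because $\partial_e\Gamma$ is odd and locally integrable.

By Fubini's theorem it suffices to treat two segments $I,J$ on distinct lines parallel to $e$. Let $c_I,c_J$ be the $e$-coordinates of their midpoints, and let $z\perp e$ be the offset between the lines. Then $\int_I\int_J\partial_e\Gamma(x-y)=\Phi'(c_I-c_J)$, where $\Phi$ is the convolution of $\tau\mapsto\Gamma(z+\tau e)$ with the indicator functions of the centered intervals of lengths $|I|$ and $|J|$. All three factors are even and nonincreasing on $[0,\infty)$, hence so is $\Phi$. Thus $(c_I-c_J)\Phi'(c_I-c_J)\le0$.
\end{proof}

Set
\[
T_e(u)=\frac12|\nabla u|^2-(\partial_eu)^2-\frac{u^{q+1}}{q+1},\qquad\zeta=(1-|x|^2)_+,\qquad\phi=\zeta^{2n}.
\]
The next lemma says that $T_e(u)$ is nonnegative on average, up to an error of lower order than the energy.

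\begin{lemma}\label{tension}
Let $u>0$ solve $-\Delta u+b\cdot\nabla u+cu=u^q$ in $B_6$, with smooth coefficients satisfying $|b|+|\nabla b|+|c|\le n$. Put $M=1+\int_{B_1}(|\nabla u|^2+u^{q+1})$. There are $C>0$ and $0<\eta\le\frac12-\frac1{q+1}$, depending only on $n$ and $q$, such that
\[
\int\phi^2T_e(u)\,dx\ge-CM^{1-\eta}\qquad\text{for all }e\in\Sp .
\]
\end{lemma}

\begin{proof}
For $x\in\overline{B_1}$, let $u_{x,r}$ be the mean of $u$ over $B_r(x)$. Test the equation with the power $\frac{2q}{q-1}$ of a cutoff function for $B_{2r}(x)$. By H\"older's inequality this gives the first two estimates in
\begin{equation}\label{means}
\int_{B_r(x)}u^q\le Cr^{n-2-a},\quad u_{x,r}\le Cr^{-a}\quad(r\le2),\qquad u_{x,r}\le Cu(x)\quad(r\le1).
\end{equation}
The third is the weak Harnack inequality \cite[Theorem 8.18]{GT}.

\emph{Step 1: comparison with a Newton potential.} Let $f=\phi u^q$, $F=\Gamma*f$ and $R=F-\phi u$. Then $-\Delta R=\operatorname{div}(uA_1)+uA_0$, where
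\[
A_1=\phi b+2\nabla\phi,\qquad A_0=c\phi+\Delta\phi-\operatorname{div}A_1,\qquad|A_0|+|A_1|\le C\zeta^{2n-2}.
\]
Since $R$ decays at infinity, it is the Newton potential of this source. Hence $\|\nabla R\|_{L^2(\R^n)}\le C\|u\|_{L^2(B_1)}\le CM^{1/(q+1)}$, and so
\begin{equation}\label{gradF}
\int\Bigl(\frac12|\nabla F|^2-(\partial_eF)^2\Bigr)=\int\phi^2\Bigl(\frac12|\nabla u|^2-(\partial_eu)^2\Bigr)+O\bigl(M^{\frac12+\frac1{q+1}}\bigr).
\end{equation}
For $x\in\overline{B_1}$ we also have, summing over $r=2,1,\frac12,\dots$,
\[
|R(x)|\le C\int_{B_1}\frac{\zeta(y)^{2n-2}u(y)}{|x-y|^{n-1}}\,dy\le C\sum_rr\,(\zeta(x)+r)^{2n-2}u_{x,r}.
\]
By \eqref{means}, the terms with $r>\zeta(x)$ have a bounded sum. Put $\sigma=1-\frac1n$. For $r\le\zeta(x)$ we use $u_{x,r}\le Cu(x)^\sigma r^{-a/n}$ and $\zeta^{2n-2}=\phi^\sigma$. Since $a<n$, we get $|R|\le C(1+(\phi u)^\sigma)$. Now $\phi u=gf^{1/q}$, where $g=\phi^{1-1/q}\le1$ is Lipschitz. Therefore
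\begin{equation}\label{pointF}
|F-gf^{1/q}|\le C(1+f^{\sigma/q})\qquad\text{in }\overline{B_1}.
\end{equation}

\emph{Step 2: the interval inequality.} In Lemma \ref{interval} we have $f(x_\pm)=s$. So \eqref{pointF} gives
\[
F(x_\pm)\le\bigl(g(x)+C|I(x,s)|\bigr)s^{1/q}+C(1+s^{\sigma/q}).
\]
Since $gf^{1+1/q}=\phi^2u^{q+1}$, the right side in Lemma \ref{interval} is at least
\[
\frac1{q+1}\int\phi^2u^{q+1}-C\int\bigl(f+f^{1+\sigma/q}\bigr)-C\mathcal R(e),
\]
where $\mathcal R(e)=\int\int_0^{f(x)}s^{1/q}|I(x,s)|\,ds\,dx$. By \eqref{means}, $|\{f>s\}|\le C/(1+s)$. Polar coordinates about $x$ give
\[
\int_\Sp|I(x,s)|\,de\le2\int_{\{f>s\}}|x-y|^{1-n}dy\le C|\{f>s\}|^{1/n}\le C(1+s)^{-1/n}.
\]
As $s^{1/q}(1+s)^{-1/n}\le s^{\sigma/q}$, it follows that $\int_\Sp\mathcal R\,de\le C\int f^{1+\sigma/q}$. By H\"older's inequality, $\int(f+f^{1+\sigma/q})\le CM^{(q+\sigma)/(q+1)}$.

Write $\mathcal J(e)=\int\phi^2T_e(u)$. Combining these estimates with \eqref{gradF}, we find $0<\eta_0\le\frac12-\frac1{q+1}$ such that
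\[
\int_\Sp\max\{-\mathcal J(e),0\}\,de\le CM^{1-\eta_0}.
\]
Finally, $|\mathcal J(e)-\mathcal J(e')|\le CM|e-e'|$. Averaging over the cap of radius $\rho\le1$ about $e$ gives $\mathcal J(e)\ge-CM\rho-C\rho^{1-n}M^{1-\eta_0}$. We take $\eta=\eta_0/n$ and $\rho=M^{-\eta}$.
\end{proof}

We return to \eqref{main}. Fix $t_0\le-1$ with $\beta\ge m/2$ on $(-\infty,t_0]$. By \eqref{mono}, $E$ is nondecreasing there. Put
\[
D(t_1,t_2)=1+\int_{t_1}^{t_2}\int_\Sp\bigl(|\nabla w|^2+w^{q+1}\bigr)d\theta\,dt.
\]

\begin{lemma}\label{finite}
The energy $E$ has a finite limit $E_\infty$ at $-\infty$. Moreover,
\[
\int_{-\infty}^{t_0}\int_\Sp w_t^2\,d\theta\,dt<\infty,\qquad\sup_{\tau\le t_0-2}D(\tau,\tau+1)<\infty .
\]
\end{lemma}

\begin{proof}
Let $G=1+\max\{-E,0\}$, a nonincreasing function on $(-\infty,t_0]$. Let $\tau\le t_0-2$ and $0<\delta\le1$. Constants may depend on $E(t_0)$, but not on $\tau$ or $\delta$.

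\emph{Step 1.} We claim that, for some $N=N(q)$,
\begin{equation}\label{I}
D(\tau,\tau+1)\le C\delta^{-N}G(\tau-\delta).
\end{equation}
Take $0\le\chi\le1$, supported in $[\tau-\delta,\tau+2]$ and equal to $1$ on $[\tau,\tau+1]$, with $|\chi'|\le C\delta^{-1}\chi^{\frac12+\frac1{q+1}}$. A high power of a standard cutoff will do. Young's inequality gives, for any $\eps>0$,
\[
|J_\chi|\le\iint\chi w_t^2+\eps\iint\chi w^{q+1}+C_\eps\delta^{-N}.
\]
By \eqref{mono}, $\int\chi E\le C$ and $\iint\chi w_t^2\le\frac2m(E(t_0)-E(\tau-\delta))\le CG(\tau-\delta)$. Now \eqref{id2} and \eqref{id1} yield \eqref{I}.

\emph{Step 2.} Let $D=D(\tau-\delta,\tau)$ and $\eta'=\eta/(n+1)$. We claim that
\begin{equation}\label{II}
G(\tau)\le C\delta^{-n-1}D^{1-\eta'}.
\end{equation}
We may assume that $E(\tau)<0$. Put $u_\tau(x)=e^{a\tau}u(e^\tau x)$ and
\[
\mathcal A=\{e^{-\delta}<|x|<1\},\qquad\mathcal A'=\{e^{-2\delta/3}<|y|<e^{-\delta/3}\}.
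\]
Then $\int_{\mathcal A}(|\nabla u_\tau|^2+u_\tau^{q+1})\le CD$. If $y\in\mathcal A'$ and $\rho\le\delta/100$, then $B_{6\rho}(y)\subset\mathcal A$. Lemma \ref{tension} applies to $\rho^au_\tau(y+\rho\,\cdot)$, with $M\le C\rho^{-m}D$. Scaling back, we obtain
\[
\int\phi^2\Bigl(\frac{x-y}\rho\Bigr)T_{y/|y|}(u_\tau)\,dx\ge-C\rho^m(\rho^{-m}D)^{1-\eta}\ge-CD^{1-\eta}.
\]
On $B_\rho(y)$, replacing $y/|y|$ by $x/|x|$ changes $T$ by at most $C\rho|\nabla u_\tau|^2$. Multiply by $\rho^{-n}$ and integrate over $y\in\mathcal A'$. The result is
\begin{equation}\label{avg}
\int\Psi\,T_{x/|x|}(u_\tau)\,dx\ge-C\rho D-C\rho^{-n}D^{1-\eta},\qquad\Psi(x)=\rho^{-n}\int_{\mathcal A'}\phi^2\Bigl(\frac{x-y}\rho\Bigr)dy .
\end{equation}
The function $\Psi$ is radial and supported in $\mathcal A$, with $0\le\Psi\le C$ and $\int\Psi\ge c\delta$.

On the sphere $|x|=r$, with $t=\tau+\ln r\le\tau$, we have
\begin{align*}
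r^{2a+2}\int_\Sp T_{x/|x|}(u_\tau)\,d\theta&=\int_\Sp\Bigl(\frac12|\nabla_\theta w|^2-\frac12(w_t-aw)^2-\frac{w^{q+1}}{q+1}\Bigr)d\theta\\
&\le E(t)+a\int_\Sp ww_t\,d\theta\le E(\tau)+a\int_\Sp ww_t\,d\theta .
\end{align*}
So the left side of \eqref{avg} is at most $-c\delta|E(\tau)|+CD^{\frac12+\frac1{q+1}}$. Hence
\[
\delta|E(\tau)|\le C\rho D+C\rho^{-n}D^{1-\eta}.
\]
The choice $\rho=\frac\delta{100}D^{-\eta'}$ proves \eqref{II}.

\emph{Step 3.} By \eqref{II}, and \eqref{I} with $\tau-\delta$ in place of $\tau$,
\[
G(\tau)\le C\delta^{-N-n-1}G(\tau-2\delta)^{1-\eta'}.
\]
Put $\tau_0=\tau$ and $\tau_{i+1}=\tau_i-2^{1-i}$. Then $\ln G(\tau_i)\le C(1+i)+(1-\eta')\ln G(\tau_{i+1})$. Since $G(\tau_i)\le G(\tau-4)<\infty$ for all $i$, iteration gives
\[
\ln G(\tau)\le C\sum_{i\ge0}(1+i)(1-\eta')^i .
\]
The right side does not depend on $\tau$, so $E$ is bounded below. The lemma follows from \eqref{mono} and from \eqref{I} with $\delta=1$.
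\end{proof}

\begin{lemma}\label{pointwise}
If $q_S<q<q_*$, then \eqref{bound} holds.
\end{lemma}

\begin{proof}
Suppose that $r_j=|x_j|\to0$ and $r_j^au(x_j)\to\infty$. Put $u_j(x)=r_j^au(r_jx)$ and $w_j=w(\cdot+\ln r_j,\cdot)$. By Lemma \ref{finite}, $w_j$ is bounded in $H^1_{\rm loc}$, and $\partial_tw_j\to0$ in $L^2_{\rm loc}$. In particular,
\[
g_j:=\Delta u_j+u_j^q=\tfrac12r_j^2(x\cdot\nabla u_j+au_j)\to0\qquad\text{in }L^2_{\rm loc}(\R^n\setminus\{0\}).
\]
For fixed $\chi\in C^1_c(\R)$, apply \eqref{id1} and \eqref{id2} to $\chi(\cdot-\ln r_j)$. The term $J_\chi$ and the term containing $w_t^2$ in \eqref{id2} tend to zero. Therefore
\begin{equation}\label{slab}
\iint\chi\bigl(|\nabla w_j|^2+k_0w_j^2+w_j^{q+1}\bigr)\to\frac{4(q+1)}{q-1}E_\infty\int\chi\,dt .
\end{equation}
By (D), after passing to a subsequence, there are $\mu_j\to0$ and $p_j\to p$, with $\frac12\le|p|\le\frac32$, such that $\mu_j^au_j(p_j+\mu_j\,\cdot)\to U$ in $C^2_{\rm loc}(\R^n)$. Here $-\Delta U=U^q$ and $U(0)=1$. A ball of radius $\rho\le\frac14$ about $p_j$ lies in an annulus of width $2\rho$ about the origin. So \eqref{slab} and $m<1$ give
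\begin{equation}\label{density}
\limsup_{j\to\infty}\vartheta_j(\rho)\le C\rho^{1-m},\qquad\vartheta_j(\rho):=\rho^{-m}\int_{B_\rho(p_j)}\bigl(|\nabla u_j|^2+u_j^{q+1}\bigr),
\end{equation}
and this bound tends to zero with $\rho$.

We now use cylindrical variables about $p_j$. The function $W_j(t,\theta)=e^{at}u_j(p_j+e^t\theta)$ solves
\[
\partial_t^2W_j+m\partial_tW_j+\Delta_\theta W_j-k_0W_j+W_j^q=\tilde g_j,\qquad\tilde g_j=e^{(a+2)t}g_j(p_j+e^t\theta).
\]
Its energy \eqref{energy} satisfies
\[
\frac d{dt}E(t;W_j)=\int_\Sp\bigl(m(\partial_tW_j)^2-\tilde g_j\partial_tW_j\bigr)d\theta\ge-\frac1{4m}\int_\Sp\tilde g_j^2\,d\theta,
\]
and
\[
\int_{-\infty}^{-\ln4}\int_\Sp\tilde g_j^2\,d\theta\,dt=\int_{B_{1/4}(p_j)}|x-p_j|^{2-m}g_j^2\,dx\to0 .
\]
The function $W=e^{at}U(e^t\theta)$ solves the same equation with zero right side. Its energy tends to $0$ at $-\infty$, and $W_t>0$ for very negative $t$. Hence $e_0:=E(0;W)>0$. Since $E(\ln\mu_j;W_j)\to e_0$, we conclude that, for large $j$,
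\[
E(t;W_j)\ge e_0/2\qquad\text{for }\ln\mu_j\le t\le-\ln4 .
\]
Fix $\rho\le\frac14$ and average over $\ln(\rho/2)\le t\le\ln\rho$. Dropping the negative terms in \eqref{energy} and using H\"older's inequality, we find
\[
e_0/2\le C\vartheta_j(\rho)+C\vartheta_j(\rho)^{\frac2{q+1}}\qquad\text{for large }j.
\]
For small $\rho$ this contradicts \eqref{density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{finite}, the integral of $|\nabla u|^2+u^{q+1}$ over $B_r\setminus B_{r/e}$ is at most $Cr^m$. Summing over annuli gives \eqref{morrey}.

Let $q<q_*$. By Lemma \ref{pointwise}, the translates $w(\cdot+t_j,\cdot)$ with $t_j\to-\infty$ are precompact in $C^2_{\rm loc}$. By Lemma \ref{finite}, each limit is a function $\omega(\theta)\ge0$ that solves $-\Delta_\theta\omega+k_0\omega=\omega^q$ and has energy $E_\infty$. Since $(q-1)k_0=n-2+m<n-1$, the strong maximum principle and (C) give $\omega\equiv0$ or $\omega\equiv\lambda_{n,q}$. These two constants have different energies, so all the limits coincide. If the common limit is $0$, the singularity is removable by (A). Otherwise \eqref{limit} holds.
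\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

By \eqref{cyl}, it suffices to find infinitely many nonconstant positive solutions of
\begin{equation}\label{sphere}
\Delta_\theta\omega-k_0\omega+\omega^q=0\qquad\text{on }\Sp .
\end{equation}
For $q=q_*$ this is the Yamabe equation on $\Sp$. It has the solutions $\lambda_{n,q}(\cosh s+\theta_1\sinh s)^{-(n-3)/2}$ for all $s>0$.

Let $q>q_*$, that is, $m>1$. Choose the integer $k$ for which $m_k:=k-2-2a\in(0,1]$. Then $3\le k\le n-1$. Write $\theta=(\theta',\theta'')\in\R^k\times\R^{n-k}$ and $|\theta'|=\sin\varphi$, where $0\le\varphi\le\frac\pi2$. For functions of $\varphi$, equation \eqref{sphere} reads
\begin{equation}\label{ode}
\omega''+\bigl((k-1)\cot\varphi-(n-k-1)\tan\varphi\bigr)\omega'-k_0\omega+\omega^q=0 .
\end{equation}
A positive solution that is regular at both endpoints, with $\omega'(0)=\omega'(\frac\pi2)=0$, gives a smooth solution of \eqref{sphere}.

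Put $A=a(k-2-a)>0$. The singular solution of the Lane--Emden equation in $\R^k$ provides the solution $\omega_*=A^{1/(q-1)}(\sin\varphi)^{-a}$ of \eqref{ode}, which is regular at $\frac\pi2$. In the variables $z=\omega/\omega_*$ and $s=\ln\tan(\varphi/2)$, equation \eqref{ode} becomes
\begin{equation}\label{osc}
z_{ss}+\gamma z_s+A(z^q-z)=0,\qquad\gamma=m_k\cos\varphi-(n-k-1)\frac{\sin^2\varphi}{\cos\varphi}.
\end{equation}
Fix $s_0<0$ such that $\gamma>0$ for $s\le s_0$. On this range,
\[
\mathcal H=\frac12z_s^2+A\Bigl(\frac{z^{q+1}}{q+1}-\frac{z^2}2\Bigr)
\]
decreases along solutions. In the half-plane $z>0$, its only minimum point is $Z_*=(1,0)$.

For $\alpha>0$, let $\omega_\alpha$ solve \eqref{ode} with $\omega_\alpha(0)=\alpha$ and $\omega_\alpha'(0)=0$. The corresponding orbit $Z_\alpha=(z_\alpha,\partial_sz_\alpha)$ tends to $(0,0)$ as $s\to-\infty$. So $\mathcal H<0$ along it, and $z_\alpha$ stays positive and bounded up to $s_0$. By uniqueness, $Z_\alpha$ never equals $Z_*$. Let $\vartheta_\alpha(s)$ be the continuous argument of $Z_\alpha(s)-Z_*$ with $\vartheta_\alpha(-\infty)=\pi$. It depends continuously on $\alpha$.

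\begin{lemma}\label{spiral}
As $\alpha\to\infty$, we have $Z_\alpha(s_0)\to Z_*$ and $\vartheta_\alpha(s_0)\to-\infty$.
\end{lemma}

\begin{proof}
The functions $\alpha^{-1}\omega_\alpha(\alpha^{-1/a}\,\cdot)$ converge in $C^1_{\rm loc}$ to the radial solution of $-\Delta U=U^q$ in $\R^k$ with $U(0)=1$. Hence $Z_\alpha(\cdot-\frac1a\ln\alpha)$ converges locally uniformly to an orbit of \eqref{osc} with $\gamma\equiv m_k$ that issues from $(0,0)$. On this orbit $\mathcal H$ is negative and decreasing, so the orbit converges to $Z_*$. The point $Z_*$ is a focus, because
\[
m_k^2\le1<4(k-2+m_k)=4(q-1)A .
\]
Thus the limit orbit crosses the line $z=1$ transversally infinitely often.

Since $\mathcal H$ decreases along $Z_\alpha$ up to $s_0$, it follows that $Z_\alpha(s_0)\to Z_*$. Also, the number of times that $Z_\alpha$ crosses $z=1$ before $s_0$ tends to infinity. At each crossing $\partial_s\vartheta_\alpha=-1$, so $\vartheta_\alpha$ passes the values $\frac\pi2+\pi\mathbb Z$ only downwards. Hence $\vartheta_\alpha(s_0)\to-\infty$.
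\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
It remains to treat $q>q_*$. For small $\eps\ge0$, consider the solution of \eqref{ode} with $\omega(\frac\pi2)=\omega_*(\frac\pi2)+\eps$ and $\omega'(\frac\pi2)=0$. It exists and is positive for $s_0\le s\le0$. Its data $(z,z_s)$ at $s_0$ trace a $C^1$ arc issuing from $Z_*$. The initial velocity of the arc is nonzero, because it consists of the Cauchy data of a nontrivial solution of the linearized equation. In polar coordinates $(\varrho,\vartheta)$ about $Z_*$, a short piece of the arc is therefore a graph $\vartheta=\Theta(\varrho)$ over $0<\varrho<\varrho_0$, with $\Theta$ bounded and continuous.

By Lemma \ref{spiral}, the function
\[
\alpha\longmapsto\vartheta_\alpha(s_0)-\Theta\bigl(|Z_\alpha(s_0)-Z_*|\bigr)
\]
is defined and continuous for large $\alpha$, and it tends to $-\infty$. So it takes values in $2\pi\mathbb Z$ along a sequence $\alpha_i\to\infty$. For these values $Z_{\alpha_i}(s_0)$ lies on the arc, and $\omega_{\alpha_i}$ extends to a positive solution of \eqref{ode} that is regular at both endpoints. It is nonconstant as soon as $\alpha_i>\lambda_{n,q}$.
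\end{proof}

\end{document}
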